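# Graph-changing dynamics of loop quantum gravity in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hamiltonian constraint of canonical loop quantum gravity (LQG) turns a spin network into a superposition of spin networks on different graphs. Existing computations at 4-valent nodes list these graphs and stop at third or fourth order in the lapse. We show that at 3- and 4-valent nodes the sum over graphs can be performed exactly without listing them. The transformed state is a matrix product state along the depth of the inserted loops, and its matrices obey a closed recursion on graphs with at most two loops. The $n$th order of the volume is therefore computable in time polynomial in $n$, for both the Euclidean and the Lorentzian constraint. In the Euclidean case we prove that the list itself grows exponentially. We also obtain expectation values at any fixed lapse, with a rigorous error $\delta$, in time polynomial in the initial spins and in $\log(1/\delta)$. Finally, we prove that a volume degeneracy previously seen at leading order holds at every lapse.

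---

A quantum theory of General Relativity must say how geometry evolves, and it must allow that evolution to be calculated. In loop quantum gravity (LQG), geometry is described by spin networks and its dynamics by the Hamiltonian constraint [1]. Thiemann's quantization of this constraint [2,3] attaches small loops to the nodes of a spin network. Repeated applications produce superpositions of ever more graphs, and for this reason most calculations replace it with an operator on a fixed graph. Recent progress on fixed graphs includes neural quantum states [4], one-vertex models [5] and matrix-free volume algorithms [6].

Much less is known when the graph changes. Assanioussi, Lewandowski and Mäkinen expanded the volume to fourth order in time for a related Hamiltonian [7]. Self-adjointness and evolution have been studied in sectors built on a single 2-valent node [8,9]. The closest work is that of Guedes, Mena Marugán, Müller and Vidotto [10,11], who implemented Thiemann's symmetric Euclidean constraint at 3- and 4-valent nodes by storing each spin network as a list. They reached third order in the lapse for a tetrahedral node, and fourth order when one link is left inactive. They found that the graph-preserving truncation changes the behavior of the volume, and that two different intertwiners unexpectedly give the same graph-changing curve. Their expansion has no error bound, and they point out that the number of states can grow exponentially.

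In this work we remove the exponential growth with the order and control the error. We show that the loops at a node form a stack, of which the constraint only sees the top. This gives an exact polynomial-time algorithm for all orders in the lapse (Result 1), and then for finite values of the lapse (Result 2). We also explain the degeneracy (Result 3) and prove that explicit lists do need exponential space (Result 4). The way of summing over stack histories is not ours. It is used for Green functions of walks on free products [12] and in dynamic programming for pushdown automata [13,14]. Our contribution is to identify this structure in the constraint and to derive its consequences. All results are analytic.

We use the operator of Refs. [10,11]. Consider a node with links $a=1,\dots,4$ and fluxes $\vec J_a$. Let $g_{ab}=g_{ba}^{-1}$ be the spin-$1/2$ holonomy around a small loop between links $a$ and $b$, and $h_k$ the holonomy along a short segment of link $k$. After absorbing constants into the lapse $N$ and the unit of volume, the Euclidean constraint is $NC$, with

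$$
C=\sum_{a<b}\sum_k \epsilon_{abk}\,\mathrm{tr}\{X_{ab},W_k\},\qquad X_{ab}=i(g_{ba}-g_{ab}),\qquad W_k=h_kVh_k^{-1}. \tag{1}
$$

Braces denote the anticommutator. The volume is that of Ashtekar and Lewandowski [15],

$$
V=|Q|^{1/2},\qquad Q=\sum_{a<b<k}\epsilon_{abk}\,\vec J_a\cdot(\vec J_b\times\vec J_k). \tag{2}
$$

For a tetrahedral node, $\epsilon_{abk}$ is the sign of the permutation $(a,b,k,l)$, where $l$ is the remaining link. Results 1 and 2 hold for any antisymmetric choice of $\epsilon_{abk}\in\{0,\pm1\}$. This includes 3-valent nodes, for which the fourth link has spin zero and $\epsilon_{ab4}=0$. With $\vec s=\vec\sigma/2$ acting on the matrix indices, the nonzero commutators of fluxes with holonomies are

$$
[\vec J_a,g_{ab}]=-\vec s\,g_{ab},\qquad [\vec J_b,g_{ab}]=g_{ab}\,\vec s,\qquad [\vec J_k,h_k]=-\vec s\,h_k. \tag{3}
$$

Hence $W_k$ is obtained from $V$ by replacing $\vec J_k$ with $\vec J_k+\vec s$.

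The loops are placed as follows. If the innermost loop on link $a$ is also the innermost loop on link $b$, then $g_{ab}$ couples to it, and removes it if its spin drops to zero. Otherwise a new loop is inserted closer to the node. As in Refs. [10,11], states with different loop data are orthogonal, and all four directions are kept when a segment has spin zero.

The six loop locations fall into three *channels*, $\{12,34\}$, $\{13,24\}$ and $\{14,23\}$. The two loops of a channel share no link, so they have no relative order. Loops from different channels always share a link, so they are always ordered. The loops at a node therefore form a sequence of *layers*. Each layer contains one or both loops of a channel, and adjacent layers have different channels.

To make this precise, let $\mathcal V_j$ be the tensor product of the four representations with spins $j=(j_1,\dots,j_4)$. Let $\mathcal A_c\subset L^2(SU(2)^2)$ be the space of functions of the two loop holonomies of channel $c$ that are orthogonal to the constants. The outermost spins $j^0$ are conserved. Before imposing gauge invariance at the node, the state space is

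$$
\widetilde{\mathcal H}=\bigoplus_{m\ge0}\ \bigoplus_{\substack{c_1,\dots,c_m\\ c_r\ne c_{r+1}}}\mathcal V_{j^0}\otimes\mathcal A_{c_1}\otimes\cdots\otimes\mathcal A_{c_m}, \tag{4}
$$

which is a free product of Hilbert spaces [16] tensored with $\mathcal V_{j^0}$. The flux $\vec J_a$ is the spin operator of link $a$ on $\mathcal V_{j^0}$ plus the translation generators of all loops that end on that link. For a sequence of channels not ending in $c$, its summand and that of its extension by $c$ combine into a space whose last factor is the whole of $L^2(SU(2)^2)$. The holonomies of channel $c$ act by multiplication on this factor. This is the placement rule stated above.

We now apply the Peter–Weyl theorem and couple the spins on each link from the outside inwards. A layer becomes a label $x=(c;\ell,\ell';j\to j')$. Here $(\ell,\ell')\ne(0,0)$ are the spins of its two connecting links, and $j$ and $j'$ are the spins just outside and just inside it, subject to the triangle conditions. A *stack* $w=x_1\cdots x_m$ of depth $m$ is a sequence of layers with matching spins and with different adjacent channels. Writing $j(w)$ for its innermost spins, the gauge-invariant space is

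$$
\mathcal H=\bigoplus_w\mathcal I_{j(w)},\qquad \mathcal I_j=\mathrm{Inv}(\mathcal V_j). \tag{5}
$$

The empty stack is the node without loops. We call $\lambda=2\max_a j_a(w)$ the *size*. We denote by $P_\nu$ the projector onto size $\nu$, and set $\Pi_L=\sum_{\nu\le L}P_\nu$.

A *flux operator* preserves each stack and acts on $\mathcal V_{j(w)}$ by a matrix that depends only on $j(w)$. Every function of the fluxes is of this kind. Gauge-invariant flux operators, such as $V$, will be called *node operators*. An *elementary operator* is a gauge-invariant finite sum of terms $F$ and $F\,(g_{ab})^A{}_B\,F'$, where $F$ and $F'$ are flux operators. The constraint $C$ is elementary. We also allow a fixed finite-dimensional auxiliary representation $\mathcal X$. In that case flux operators act on $\mathcal V_j\otimes\mathcal X$, and $\mathcal I_j$ means $\mathrm{Inv}(\mathcal V_j\otimes\mathcal X)$.

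An elementary operator has only four kinds of blocks with respect to Eq. (5):

$$
u_j:\ w\to w\ \ (j=j(w)),\qquad A_x:\ w\to wx,\qquad B_x:\ wx\to w,\qquad D_{x'x}:\ wx\to wx'. \tag{6}
$$

In the last one, $x$ and $x'$ have the same channel and outer spins. These matrices depend only on their subscripts, and not on the rest of the stack. Indeed, the terms $F$ give $u_j$. For the other terms, fix a channel $c$ and a stack $w$ not ending in $c$. The stacks $w$ and $wx$, with $x$ in channel $c$, span a copy of $\mathcal V_{j(w)}\otimes L^2(SU(2)^2)$. These copies exhaust $\widetilde{\mathcal H}$, and the terms of channel $c$ act on each copy in a way that depends only on $j(w)$. The blocks can thus be read off from a graph with at most two loops.

Multiplication by $g_{ab}$ changes one loop spin and the innermost spins of links $a$ and $b$, each by $\pm1/2$. Consequently, every block changes $\lambda$ by at most one. Moreover, the number of nonzero blocks in any block row or column is bounded by a constant.

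Consider now a product $Y_n\cdots Y_1$ of elementary operators, and mark the blocks of $Y_q$ with a superscript $(q)$. Expanding in blocks gives a finite sum over histories of the stack. For the steps $p+1,\dots,q$, we define three partial sums:

- $T_x(q,p)$ sums the histories that start at $w$, stay deeper than $w$ after every step, and end at $wx$.
- $R_{c,j}(q,p)$ sums the histories that start at $w$ with $j(w)=j$, add a layer of channel $c$ at step $p+1$, and first return to the depth of $w$ at step $q$.
- $G_j(q,p)$ sums all histories from the empty stack with spins $j$ to itself.

In the first two cases, $w$ is any stack with the required innermost spins that does not end in the channel being added. The layers of $w$ are neither read nor changed while the stack is deeper than $w$. Therefore $T$ and $R$ do not depend on the choice of $w$.

The initial values are $T_x(p+1,p)=A_x^{(p+1)}$ and $G_j(p,p)=1$. For $x=(c;\ell,\ell';j\to j')$, the remaining values obey

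$$
\begin{aligned}
T_x(q,p)&=u^{(q)}_{j'}\,T_x(q-1,p)+\sum_{x'}D^{(q)}_{xx'}\,T_{x'}(q-1,p)+\sum_{r=p+1}^{q-2}\sum_{c'\ne c}R_{c',j'}(q,r)\,T_x(r,p),\\
R_{c,j}(q,p)&=\sum_{x'}B^{(q)}_{x'}\,T_{x'}(q-1,p),\\
G_j(q,p)&=u_j^{(q)}\,G_j(q-1,p)+\sum_{r=p}^{q-2}\sum_{c'}R_{c',j}(q,r)\,G_j(r,p).
\end{aligned} \tag{7}
$$

Here $x'$ runs over the layers with channel $c$ and outer spins $j$, and $q\ge p+2$ in the first two lines.

To prove the first line, classify the histories by their last step. That step preserves the stack, or changes its top layer into $x$, or removes a layer lying above $x$. In the third case, let $r$ be the last earlier time at which the depth was that of $wx$. The stack at time $r$ was already $wx$, and the rest of the history is a first return through a channel $c'\ne c$. The second line holds because a first return ends by removing a layer. The third line follows in the same way as the first, with all three channels available. Each history is counted exactly once.

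The same matrices give the whole state. For a history that starts at the empty stack and ends at $x_1\cdots x_m$, let $p_r$ be the last time at which the depth is $r-1$. From then on the first $r-1$ layers are frozen, so the stack at time $p_r$ is $x_1\cdots x_{r-1}$. Cutting the history at these times gives, for $\psi\in\mathcal I_{j^0}$,

$$
\big(Y_n\cdots Y_1\psi\big)_{x_1\cdots x_m}=\sum_{0\le p_1<\cdots<p_m<n}T_{x_m}(n,p_m)\cdots T_{x_1}(p_2,p_1)\,G_{j^0}(p_1,0)\,\psi. \tag{8}
$$

This is a matrix product state along the depth. Its bond index consists of a step number and an intertwiner label. The component on the empty stack is $G_{j^0}(n,0)\psi$.

To discuss running times, we call an elementary operator *computable* if its blocks up to size $L$ have norms bounded by a polynomial in $L$, and can be evaluated to $b$ binary digits in time polynomial in $L$ and $b$. The operators $V$ and $C$ are computable. Their blocks are contractions of Clebsch–Gordan coefficients with matrices $|Z|^{1/2}$, where $Z$ is an explicit Hermitian matrix of dimension and norm polynomial in $L$. Approximate diagonalization is enough to evaluate these, because

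$$
\big\||Z|^{1/2}-|Z'|^{1/2}\big\|\le\frac{4}{\sqrt\pi}\,\|Z-Z'\|^{1/2}. \tag{9}
$$

This is a case of operator Hölder continuity [17]. It follows directly from $|z|^{1/2}=(2\pi)^{-1/2}\int_0^\infty(1-\cos tz)\,t^{-3/2}dt$ and $\|\cos tZ-\cos tZ'\|\le\min(2,t\|Z-Z'\|)$.

**Result 1.** *Let $\psi$ and $\psi'$ be normalized loop-free states with the same spins, of size $\lambda_0$. Let $Y_1,\dots,Y_n$ be taken from a fixed finite set of computable elementary operators, and let $L=\lambda_0+n$. Then Eq. (7) yields $\langle\psi'|Y_n\cdots Y_1|\psi\rangle$ exactly, in $O(n^3L^{13})$ arithmetic operations on the entries of the blocks. An absolute error $\delta$ is reached in a number of bit operations polynomial in $n$, $L$ and $\log(1/\delta)$. The same holds for any $L\ge\max(\lambda_0,1)$ if each $Y_q$ is replaced by $\Pi_LY_q\Pi_L$.*

For $L=\lambda_0+n$ the projectors have no effect, so it suffices to prove the last statement. With the projectors in place, only layers whose outer and inner sizes are at most $L$ can occur. There are at most $(L+1)^4$ choices for each of $j$ and $j'$. The triangle conditions then leave at most $L+1$ values for each of $\ell$ and $\ell'$. Hence there are at most $3(L+1)^{10}$ layers, although there are infinitely many stacks. Each $\mathcal I_j$ has dimension $O(L)$, so one matrix product costs $O(L^3)$ operations. We evaluate Eq. (7) in order of increasing $q-p$. Each pair $(q,p)$ needs $O(n)$ products per layer, which gives the stated count.

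For the bit count, round the entries of all blocks to $b$ binary digits and run Eq. (7) in exact arithmetic. Since the number of blocks per row and column is bounded, the operators have norms at most $M=\mathrm{poly}(L)$. For the same reason, rounding changes them in norm by at most $2^{-b}\mathrm{poly}(L)$. The product then changes by at most $nM^{n-1}2^{-b}\mathrm{poly}(L)$, so $b=O(n\log M+\log(L/\delta))$ is enough. Each $T$, $R$ and $G$ is a block of a product of at most $n$ rounded operators, with orthogonal projectors in between. Its entries are thus bounded by $M^n$ and have denominators dividing $2^{bn}$. All numbers that occur have polynomial length, which completes the proof.

For a Hamiltonian $H$ and a node operator $O$, the coefficient of $N^n$ in $\langle e^{iNH}Oe^{-iNH}\rangle$ is

$$
\sum_{p+q=n}\frac{i^p(-i)^q}{p!\,q!}\,\langle\psi|H^pOH^q|\psi\rangle. \tag{10}
$$

When $H$ is elementary, one run of Eq. (7) on the product $H^nOH^n$ gives all these moments. Every order of the volume, or of its variance, is therefore computable in polynomial time for $H=C$.

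This conclusion extends to the Lorentzian constraint, which was not treated in Refs. [10,11]. In Thiemann's construction [2], it is a linear combination of $C$ and

$$
\sum_{a,b,k}\epsilon_{abk}\,\mathrm{tr}\big[K_aK_b(V-W_k)\big],\qquad K_a=K-h_aKh_a^{-1},\qquad K=i[C,V], \tag{11}
$$

possibly symmetrized. We use the same loop placement as in $C$. Conjugation by $h_a$ leaves the loop holonomies unchanged and replaces $\vec J_a$ with $\vec J_a+\vec s$. Thus $K_a$ is a computable elementary operator with one auxiliary spin $1/2$. The trace is twice the expectation value in the singlet of that spin and a second auxiliary spin. Each term of Eq. (11) is then a product of two elementary operators.

A finite sum $\sum_\mu Y'_\mu Y_\mu$ is again a product of two elementary operators. To see this, include all intermediate representations in $\mathcal X$ as direct summands, and arrange the $Y'_\mu$ in a row and the $Y_\mu$ in a column. The $n$th power of the Lorentzian constraint is hence a product of $2n$ elementary operators, and Result 1 applies to Eq. (10).

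We turn to finite values of the lapse. Let $H=C+U$, where $U$ is a computable symmetric node operator. For example, $U=\Lambda V$ adds a cosmological constant. When dust is used as a clock, $N$ plays the role of physical time [18].

**Result 2.** *Let $\psi$ be a normalized loop-free state of size $\lambda_0$, and let $O$ be a computable symmetric node operator. For every real $N$ and $0<\delta<1$, the expectation value $\langle\psi|e^{iNH}Oe^{-iNH}|\psi\rangle$ can be computed within $\delta$ in time polynomial in*

$$
e^{3\kappa|N|}\big[1+\lambda_0+|N|+\log(1/\delta)\big], \tag{12}
$$

*where $\kappa$ is a numerical constant. On any bounded range of lapses, the time is therefore polynomial in $\lambda_0$ and $\log(1/\delta)$.*

The proof does not assume that the series with coefficients (10) converges. We first bound the constraint. Since $\mathrm{tr}X_{ab}=0$, we may replace $W_k$ with $W_k-V$ in Eq. (1). The shift $\vec J_k\to\vec J_k+\vec s$ changes $Q$ by three terms of the form $\pm\vec s\cdot(\vec J_a\times\vec J_b)$. At size $\nu$, each is a sum of six products of norm at most $\nu^2/8$. The total change is at most $9\nu^2/4$, and Eq. (9) gives $\|(W_k-V)P_\nu\|\le 7\nu/2$. Equation (1) has twelve terms, $\|X_{ab}\|\le2$, and the trace costs at most a factor of two. Therefore

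$$
\|P_{\nu'}CP_\nu\|\le168\,(\nu+\nu')\le\kappa\max(\nu,\nu'),\qquad\kappa=336, \tag{13}
$$

and these blocks vanish for $|\nu-\nu'|>1$. In particular, $H_L=\Pi_LH\Pi_L$ is bounded, with a norm polynomial in $L$.

The evolution is well defined by Carleman's classical argument for Jacobi matrices [19]. Define $H$ on finite combinations of spin networks, and suppose that $H^*\phi=\pm i\phi$. Pairing with $\Pi_L\phi$ and taking imaginary parts gives $\|\Pi_L\phi\|^2\le\kappa(L+1)\|P_L\phi\|\,\|P_{L+1}\phi\|$. Hence $\sum_L\|\Pi_L\phi\|^2/(L+1)$ is finite, which forces $\phi=0$. The closure of $H$ is thus self-adjoint.

Next we control the spreading of the spins. We take $N\ge0$, since the other case follows from $H\to-H$. For $L\ge\lambda_0$ and $t\ge0$, set

$$
\psi_L(t)=e^{-itH_L}\psi,\qquad \beta(t)=e^{-3\kappa t},\qquad \phi(t)=e^{\beta(t)(\lambda+1)}\psi_L(t).
$$

Conjugation by the exponential weight multiplies the parts of $H_L$ that raise and lower $\lambda$ by $e^{\beta}$ and $e^{-\beta}$. The part that preserves $\lambda$ does not change the norm of $\phi$. Using Eq. (13),

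$$
\begin{aligned}
\frac{d}{dt}\|\phi\|^2&\le2\dot\beta\,\langle\phi|\lambda+1|\phi\rangle+4\kappa\sinh\beta\sum_\nu(\nu+1)\|P_\nu\phi\|\,\|P_{\nu+1}\phi\|\\
&\le\kappa\,(4\sinh\beta-6\beta)\,\langle\phi|\lambda+1|\phi\rangle\le0,
\end{aligned} \tag{14}
$$

because $0<\beta\le1$. It follows that $\|\phi(t)\|\le e^{\lambda_0+1}$ for every $L$.

Let $\psi(N)=e^{-iNH}\psi$, and from now on write $\beta=\beta(N)$. Since $(H-H_L)\psi_L=P_{L+1}CP_L\psi_L$, Duhamel's formula gives

$$
\|\psi(N)-\psi_L(N)\|\le\kappa(L+1)\int_0^N\|P_L\psi_L(t)\|\,dt\le\kappa N(L+1)\,e^{\lambda_0+1-\beta(L+1)}. \tag{15}
$$

So $\psi_L(N)$ converges to $\psi(N)$, and by Fatou's lemma the weighted bound also holds for $\psi(N)$. Choose $\alpha$ and $\rho\ge1$ such that $\|OP_\nu\|\le\alpha(\nu+1)^\rho$. Then both $\|O\psi(N)\|$ and $\|O\psi_L(N)\|$ are at most $\alpha(\rho/\beta)^\rho e^{\lambda_0+1}$. Using $(L+1)e^{-\beta(L+1)/2}\le1/\beta$, the expectation values of $O$ in the two states differ by at most

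$$
2\alpha\kappa N\rho^\rho\beta^{-\rho-1}\,e^{2\lambda_0+2-\beta(L+1)/2}. \tag{16}
$$

This is below $\delta/3$ when $L$ is a suitable constant multiple of expression (12).

It remains to evaluate the truncated evolution. Replace $e^{-iNH_L}$ by its Taylor polynomial of degree $n\ge2eN\|H_L\|$. The error in norm is at most $(N\|H_L\|)^{n+1}/(n+1)!\le2^{-n}$, so the expectation value changes by at most $3\cdot2^{-n}\|O\Pi_L\|$. This is below $\delta/3$ for some $n$ polynomial in $L$. Result 1, in its version with projectors, gives all the moments $\langle\psi|H_L^pOH_L^q|\psi\rangle$ with $p,q\le n$ to accuracy $e^{-2N}\delta/3$ in polynomial time. Summing them with the weights $(iN)^p(-iN)^q/(p!\,q!)$ proves Result 2.

The constant $\kappa$ is crude, and the cutoff need not be fixed in advance. The quantity $\|P_L\psi_L(t)\|^2$ in Eq. (15) is itself the expectation value of a node operator, so the same recursion computes it. The first inequality in Eq. (15) then certifies the error of the state for any chosen $L$, at a cost polynomial in $L$, $N$ and the number of digits.

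Results 1 and 2 also apply to the total volume of a spin network with many 3- and 4-valent nodes. Loops at different nodes do not interact and the outer spins are conserved [11], so the nodes can be treated one at a time.

We now consider the states studied numerically in Ref. [10], which have four spins $1/2$ at a tetrahedral node. There the two basis intertwiners gave the same volume up to third order. The agreement is in fact exact.

**Result 3.** *Take a loop-free tetrahedral node with four spins $1/2$, and let $H=C+\Lambda V$. For every lapse, the whole probability distribution of the volume is independent of the initial intertwiner.*

A permutation $\pi$ of the links acts unitarily on Eq. (4), by permuting the factors of $\mathcal V_{j^0}$ and renaming the loops. It sends $\vec J_a$ to $\vec J_{\pi(a)}$ and $g_{ab}$ to $g_{\pi(a)\pi(b)}$. Since $\epsilon_{\pi(a)\pi(b)\pi(k)}=\mathrm{sgn}(\pi)\,\epsilon_{abk}$, it preserves $V$ and multiplies $C$ by $\mathrm{sgn}(\pi)$.

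Let $\Gamma=(-1)^{\sum2\ell}$, where the sum runs over all loops. This operator anticommutes with $C$, commutes with $V$, and equals one on loop-free states. Composing the odd permutations with $\Gamma$ therefore gives symmetries of both $H$ and $V$ for all $\pi$. On the loop-free states these symmetries act by the two-dimensional irreducible representation of $S_4$. For any bounded function $f$, the compression of $e^{iNH}f(V)e^{-iNH}$ to these states commutes with that representation. By Schur's lemma it is a multiple of the identity, which proves the claim. The graph-preserving operator used for comparison in Ref. [10] keeps only the loops above and below the node, and so lacks this symmetry.

For the same states we can show that explicit lists cannot match Result 1. Counting graphs is not enough for this, because many amplitudes vanish.

**Result 4.** *For any nonzero loop-free state $\psi$ with four spins $1/2$ at a tetrahedral node, $C^n\psi$ has nonzero components on at least $2^{\lfloor n/2\rfloor}$ different sequences of loop locations.*

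Write $g_{ab}=y_0+i\vec y\cdot\vec\sigma$ and $\vec E_k=\mathrm{tr}(\vec\sigma W_k)$. If $k$ and $l$ are the other two links, the part of $C$ that contains the loop $ab$ is

$$
\pm2\big[\vec y\cdot(\vec E_k-\vec E_l)+(\vec E_k-\vec E_l)\cdot\vec y\big]. \tag{17}
$$

To find its matrix elements, we need only the action of $\vec E_k$ on intertwiners $\xi$. This is fixed by the action of $W_k$ on $\xi\otimes\mathbb C^2$, which has total spin $1/2$. If $W_k$ acts there as $F_0+\vec s\cdot\vec F$, with $F_0$ and $\vec F$ independent of $\vec s$, then $\vec E_k\xi=\vec F\xi$.

For three spins $1/2$ with sum $\vec S$, put $\chi=\vec S_1\cdot(\vec S_2\times\vec S_3)$. The Pauli algebra gives

$$
\chi^2=\tfrac{3}{16}\mathcal P,\qquad \mathcal P=\tfrac12-\tfrac23\sum_{i<i'}\vec S_i\cdot\vec S_{i'},\qquad \vec S_1\times\vec S_2+\vec S_2\times\vec S_3+\vec S_3\times\vec S_1=4\chi\vec S,
$$

where $\mathcal P$ projects onto $S=1/2$. Suppose that three arguments of $Q$ are spins $1/2$, and call the fourth $\vec J$. Then $Q=\pm\chi\,(4\vec J\cdot\vec S-1)$. At total spin $1/2$ this gives

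$$
|Q|^{1/2}=\gamma\,\mathcal P\quad(J=0),\qquad |Q|^{1/2}=\sqrt5\,\gamma\,\mathcal P\quad(J=1),\qquad\gamma=(\sqrt3/4)^{1/2}.
$$

We use this formula in three cases, together with the fact that $\tfrac34+\vec s\cdot\vec J_k$ projects two spins $1/2$ onto spin one.

1. For spins $(\tfrac12,\tfrac12,0,0)$, we have $W_1=W_2=0$, while $\vec E_3\xi$ and $\vec E_4\xi$ are multiples of $(\vec J_1+\vec J_2)\xi=0$. So $\vec E_k\xi=0$ for all $k$.

2. For spins $(\tfrac12,\tfrac12,\tfrac12,\tfrac12)$, the three links other than $k$ have $\mathcal P=1$. Hence $\vec E_k\xi=(\sqrt5-1)\gamma\,\vec J_k\xi$.

3. For spins $(1,\tfrac12,\tfrac12,0)$, we have $W_4=\sqrt5\gamma\mathcal P$, and so $\vec E_4\xi=\tfrac23\sqrt5\,\gamma\,\vec J_1\xi$. The operator $W_2$ vanishes when $\vec J_2+\vec s$ has spin zero. When it has spin one, $Q$ acts on a two-dimensional multiplicity space and is odd under the exchange of the two spins one. It is therefore traceless there, and $|Q|^{1/2}$ is a number $\gamma'\ge0$. Hence $\vec E_k\xi=\gamma'\vec J_k\xi$ for $k=2,3$.

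Equation (3) also implies

$$
\vec y=2i[\vec J_a,y_0],\qquad \vec J_a\cdot\vec y=i[\vec J_a^{\,2},y_0]+\tfrac{3i}{4}y_0,\qquad \vec y\cdot\vec J_a=i[\vec J_a^{\,2},y_0]-\tfrac{3i}{4}y_0. \tag{18}
$$

For link $b$ the right-hand sides have the opposite sign. Now consider the following three insertions of a new spin-$1/2$ loop, where the quadruples are the innermost spins:

$$
(\tfrac12,\tfrac12,\tfrac12,\tfrac12)\xrightarrow{\,34\,}(\tfrac12,\tfrac12,0,0)\xrightarrow{\,13\,}(1,\tfrac12,\tfrac12,0)\xrightarrow{\,12\,}(\tfrac12,0,\tfrac12,0). \tag{19}
$$

In the first insertion, the final state is annihilated by $\vec J_3$. Its overlap with $y_0\xi$ is a nonzero multiple of $\langle\xi_0|\xi\rangle$, where $\xi_0$ is the product of singlets on links $12$ and $34$. By cases 1 and 2 and the first identity in Eq. (18), the amplitude is a nonzero multiple of $\langle\xi_0|\vec J_3\cdot(\vec J_1-\vec J_2)|\psi\rangle$. The vector $\vec J_3\cdot(\vec J_1-\vec J_2)\xi_0$ is nonzero and orthogonal to $\xi_0$. So the amplitude vanishes only if $\psi$ is proportional to $\xi_0$. Different channels have linearly independent $\xi_0$, so after relabeling the links we may assume that the amplitude is nonzero.

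In the other two insertions all intertwiner spaces are one-dimensional. Let $\omega$ be the corresponding matrix element of $y_0$. Up to a phase and dimension factors, it is an admissible $6j$ symbol with a zero entry, so $\omega\ne0$. Equation (18) and gauge invariance give the following matrix elements.

- In the second insertion, $\vec J_1\cdot\vec y=2i\omega$ and $\vec J_3\cdot\vec y=-\tfrac32i\omega$. Hence $\vec J_2\cdot\vec y=-\tfrac12i\omega$.
- In the third insertion, $\vec y\cdot\vec J_1=-2i\omega$ and $\vec y\cdot\vec J_2=\tfrac32i\omega$. Hence $\vec y\cdot\vec J_3=\tfrac12i\omega$.

Substituting cases 1 and 3 into Eq. (17), both amplitudes have modulus $|\omega|\,(\gamma'+\tfrac83\sqrt5\,\gamma)>0$. By the permutation symmetry, the same is true for any labeling of the links.

The last two insertions in Eq. (19) can be repeated. Suppose that only two links have nonzero innermost spins, both equal to $1/2$. Four loop locations join one of these links to one of the other two, and they lie in two channels. At least two of them therefore avoid the channel of the top layer. Either choice can serve as the second insertion in Eq. (19). The third insertion then lies in a different channel and leads back to a state with two spins $1/2$. After $n$ steps we obtain at least $2^{\lfloor n/2\rfloor}$ stacks of depth $n$, with different sequences of loop locations. The only history that reaches such a stack in $n$ steps consists of these $n$ insertions. Its amplitude is a product of nonzero numbers, which proves Result 4.

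In summary, the graph-changing constraint at a 4-valent node produces exponentially many graphs, but their sum can be computed exactly in polynomial time. The low-order calculations of Refs. [10,11] extend in this way to arbitrary order, for both the Euclidean and the Lorentzian operator. In the Euclidean case they extend to finite lapses with a guaranteed accuracy. The volume degeneracy found in those calculations is an exact consequence of the tetrahedral symmetry.

Several limitations remain. The exponent in Result 1 is large, we have not tried to optimize it, and we report no implementation. The a priori cutoff in Result 2 grows exponentially with the lapse, and we do not know whether this growth is necessary. The Lorentzian constraint is treated only order by order. Our argument also stops at valence four. With five links, the loops $12$ and $13$ are ordered relative to each other but neither is ordered relative to $45$, so the loops no longer form a single stack.

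Finally, the method is not specific to gravity. Equations (7) and (8) use only the block structure (6). They apply to any Hamiltonian that encodes its states as lists and acts only on the last entry of the list and on a register of polynomial dimension.
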